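# Integrable black hole potentials on symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static black hole equations of symmetric supergravity theories inherit their integrability from a geodesic motion in three dimensions. We prove the converse, in the form of a complete classification, for all theories whose four-dimensional scalars span a symmetric space of non-positive curvature. Nothing is assumed about supersymmetry, the normalisation of the scalar kinetic terms or the three-dimensional sigma model. The integrable theories form one family labelled by real simple Lie algebras and three families of low rank. The list is strictly larger than that of the theories with a symmetric three-dimensional target space. Every other theory fails to be Liouville integrable, with algebraic integrals, for almost all charges. For symmetric supergravity we also obtain the maximal number of rational integrals, for every charge vector and with NUT charge.

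## 1 Introduction

Spherical symmetry turns the field equations of gravity coupled to massless scalars and Abelian vectors into a mechanical problem in a radial variable $\tau$. For static solutions the vectors can be traded for their charges $\mathbf Q$, which leaves the action [1]

$$
S=\int d\tau\,\Big(\dot U^2+\tfrac12G_{rs}\dot\phi^r\dot\phi^s+\tfrac12e^{2U}\mathbf Q^T\mathcal M_4(\phi)\,\mathbf Q\Big). \tag{1}
$$

If the vector potentials are kept, one finds instead geodesics of a three-dimensional sigma model. Breitenlohner, Maison and Gibbons listed the theories for which its target space is symmetric [2]. We call these BMG theories. They include the symmetric supergravities. The following is known about the integrability of (1).

- For BMG theories, commuting rational integrals of the geodesic motion were studied in [3,4] and constructed for generic orbits in [5]. Chemissany, Rosseel and Van Riet showed how they descend to (1), which they interpreted as a generalised Toda molecule [6]. They left open the corresponding reduction with NUT charge.
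- The mechanism behind this is the projection method of Olshanetsky and Perelomov [7]. It has a non-Abelian version for any graded Lie algebra [8].
- Without axions, (1) is a system with exponential interactions. For such systems Cartan matrices are singled out by the Painlevé property [9] and by the existence of polynomial integrals [10]. Special dilaton couplings and special charges then give exact Toda black holes, see [11] for recent examples.

The question of which theories have integrable black hole equations was raised in [12]. Here we answer it for symmetric scalar manifolds of any rank and any real form. A symmetric target space in three dimensions turns out not to be necessary. For instance, 56 vectors coupled to $E_7(\mathbb C)/E_7$ give an integrable system, and so does axion–dilaton gravity with the Kaluza–Klein value of the coupling and any number of vectors.

Section 2 fixes the class of theories and states the result. Section 3 translates integrability into a property of formal power series that survives truncation. We prove integrability of the listed theories in section 4. In section 5 we extract necessary conditions from Toda molecules contained in (1), and in section 6 we solve them. Section 7 discusses the scope of the result.

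## 2 Effective actions

Let the scalars span $G_4/H_4$, a product of a flat space and symmetric spaces of non-compact type, with any invariant metric. The Lie algebra $\mathfrak g=\mathfrak h\oplus\mathfrak p$ of $G_4$ is taken without compact ideals.

The couplings have the Gaillard–Zumino form [13]. Thus $\mathfrak g$ acts on the space of charges $R=\mathbb R^{2n_V}$, $n_V\ge1$, and preserves a symplectic form. The subalgebra $\mathfrak h$ acts by antisymmetric and $\mathfrak p$ by symmetric matrices, and $\mathcal M_4=L^TL$ for a coset representative $L$. The kernel of this action describes scalars that decouple from (1).

Let $\mathfrak a$ be the sum of the $U$ direction and a maximal Abelian subspace of $\mathfrak p$, and put $r=\dim\mathfrak a$. The kinetic term defines a scalar product on $\mathfrak a$ and $\mathfrak a^*$, and we regard $U$ as an element of $\mathfrak a^*$. We write $\Sigma$ for the restricted roots and $\mathfrak g_\alpha$ for the root spaces.

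We absorb $e^U$ into $L$. The weights of $R$ then have the form $\mu=U+\bar\mu$ with $\bar\mu\perp U$, and we denote the weight spaces by $R_\mu$. The symplectic form makes the set of weights invariant under $\bar\mu\to-\bar\mu$. If there are just two weights, the ratio

$$
a^2=\bar\mu^2/U^2
$$

is the usual dilaton coupling, with $a^2=3$ for Kaluza–Klein theory.

Order $\mathfrak a^*$ lexicographically, with the $U$ component first, and use the Borel gauge

$$
L=e^x\ell,\qquad x\in\mathfrak a,\qquad \ell=e^\chi,\qquad \chi\in\mathfrak n=\bigoplus_{\alpha>0}\mathfrak g_{-\alpha}.
$$

Let $p$ and $\pi$ be the momenta of the dilatons $x$ and the axions $\chi$, and let $J\in\mathfrak n^*$ be the momentum conjugate to $\dot\ell\ell^{-1}$. The change of variables between $(\chi,\pi)$ and $(\chi,J)$ is polynomial in both directions. Writing $e^\nu$ for $e^{\nu(x)}$, the Hamiltonian of (1) is

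$$
\boxed{H_{\mathbf Q}=\tfrac12p^2+\tfrac12\sum_{\alpha>0}e^{2\alpha}|J_\alpha|^2-\tfrac12\sum_\mu e^{2\mu}\,|(\ell\mathbf Q)_\mu|^2 .} \tag{2}
$$

It has $N=1+\dim G_4/H_4$ degrees of freedom.

Let $\mathcal K$ be the field generated over $\mathbb C$ by $p,\chi,\pi$ and all $e^\nu$ with $\nu\in\mathfrak a^*$. We call its elements *rational*, and solutions of polynomial equations over $\mathcal K$ *algebraic*. A Hamiltonian is *integrable* if it has $N$ functionally independent algebraic integrals in involution. The integrals used in [3–6] belong to this class.

**Theorem.** *The following are equivalent.*

1. *$H_{\mathbf Q}$ is integrable for every $\mathbf Q$.*
2. *The set of $\mathbf Q$ for which $H_{\mathbf Q}$ is integrable does not have measure zero.*
3. *After removing decoupled scalars, the theory is of one of the following types.*

   **A.** *There is a non-compact real simple Lie algebra $\mathfrak G\neq\mathfrak{so}(1,m)$, graded by its highest restricted root as $\mathfrak G=\bigoplus_{j=-2}^2\mathfrak G_j$, such that $R=\mathfrak G_1$ and $\mathbb R\times G_4/H_4$ is the symmetric space of $\mathfrak G_0$. The metric is a multiple of the Killing metric of $\mathfrak G$, and $\mathbb R$ is the grading direction.*

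   **B.** *$\mathfrak g=\mathfrak{sl}(2,\mathbb F)$ and $R=\mathbb F^2$, with $\mathbb F=\mathbb R$ or $\mathbb C$ and $a^2=\frac13$.*

   **C.** *$\mathfrak g=\mathfrak{so}(1,m)$ with $m\ge1$, $R$ is any symplectic sum of spinor modules, and $a^2=1$ or $3$. The case $m=1$ is a single dilaton.*

   **D.** *$\mathfrak g=\mathbb R\oplus\mathfrak{so}(1,9)$ and $R=\mathbf{16}_+\oplus\overline{\mathbf{16}}_-$, normalised so that the two lowest weights and the simple root form a base of $A_3$.*

*For types A, B and D, every $H_{\mathbf Q}$ has $2N-r$ independent rational integrals, the largest number possible. For type C the commuting integrals can be chosen polynomial in the momenta.*

Every $\mathfrak G$ allowed in type A does define a theory. Indeed $\mathfrak g$ acts trivially on $\mathfrak G_2$, and any non-zero linear form on $\mathfrak G_2$ turns the bracket into an invariant symplectic form on $\mathfrak G_1$. The BMG theories are those with $\dim\mathfrak G_2=1$. The others are listed below, apart from $\mathfrak e_{6(-26)}$, which is also of type C, and $\mathfrak f_{4(-20)}$, which has no scalars.

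| $\mathfrak G$ | $G_4$ | $n_V$ |
|---|---|---|
| $\mathfrak{sl}(k+2,\mathbb C)$ | $\mathbb R\times SL(k,\mathbb C)$ | $2k$ |
| $\mathfrak{sl}(k+2,\mathbb H)$ | $\mathbb R\times SL(k,\mathbb H)$ | $4k$ |
| $\mathfrak{so}(k+4,\mathbb C)$ | $SL(2,\mathbb C)\times SO(k,\mathbb C)$ | $2k$ |
| $\mathfrak{sp}(2k+2,\mathbb C)$ | $Sp(2k,\mathbb C)$ | $2k$ |
| $\mathfrak{sp}(k+1,l+1)$ | $Sp(k,l)$ | $2(k+l)$ |
| complex $\mathfrak g_2,\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$ | complex $SL(2),Sp(6),SL(6),Spin(12),E_7$ | $4,14,20,32,56$ |

## 3 Integrability

All Hamiltonians that we need have the form

$$
H=\tfrac12p^2+\sum_{\gamma>0}H_\gamma(\xi)\,e^\gamma . \tag{3}
$$

The sum is finite, $\xi$ stands for $2(N-r)$ further phase space coordinates such as $(\chi,\pi)$, and the $H_\gamma$ are polynomials.

When all exponentials are small, $p$ and $\xi$ are nearly constant, as in the cosmological billiard picture [14]. We correct them order by order to formal integrals and then keep track of lowest-order terms, in the spirit of Ziglin [15].

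Put $\mathcal E=\mathbb C(p,\xi)$. Its Poisson bracket has rank $2(N-r)$, and the $p_i$ are central. The series $\sum f_\nu e^\nu$ with $f_\nu\in\mathcal E$ and well-ordered support form a Poisson field that contains $\mathcal K$.

**Lemma 1.** *Every $f\in\mathcal E$ extends to a unique formal integral $\hat f=f+\sum_{\nu>0}f_\nu e^\nu$, and every formal integral arises in this way. The map $f\mapsto\hat f$ preserves sums, products and Poisson brackets. If $f$ is a polynomial, the $f_\nu$ are polynomial in $\xi$ and in the coefficients of the $H_\gamma$.*

*Proof.* The equation $\{\hat f,H\}=0$ reads

$$
(\nu\cdot p)\,f_\nu\,e^\nu=-\sum_\gamma\{f_{\nu-\gamma}e^{\nu-\gamma},H_\gamma e^\gamma\}. \tag{4}
$$

The lowest exponent of a non-zero solution must therefore be zero. The constant term is free, and (4) determines all other terms recursively, with exponents that are sums of the $\gamma$'s. The remaining statements follow from uniqueness and from the form of (4). ∎

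Let $\mathcal F\subset\mathcal K$ be the field of rational integrals. By Lemma 1, taking the constant term embeds $\mathcal F$ into $\mathcal E$. Hence there are at most $2N-r$ independent rational integrals, and we say that $H$ has a *full set* if this bound is attained. Differentiating the monic minimal polynomial of an algebraic integral shows that its coefficients lie in $\mathcal F$.

**Lemma 2.** *(a) If $H$ is integrable, all $\hat p_i$ are algebraic. (b) $H$ has a full set if and only if all $\hat p_i$ and $\hat\xi_j$ are algebraic. In that case $H$ is integrable.*

*Proof.* (a) The $N$ commuting integrals are algebraic over $\mathcal F$. Poisson brackets extend uniquely to algebraic extensions, so the embedding $\mathcal F\to\mathcal E$ sends these integrals to $N$ independent commuting elements of the algebraic closure of $\mathcal E$. A bracket of rank $2(N-r)$ in $2N-r$ variables admits at most $N$ such elements. The central elements $p_i$ are therefore algebraic over them, and hence over the image of $\mathcal F$. Applying $f\mapsto\hat f$ gives the claim.

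(b) Both conditions say that $\mathcal E$ is algebraic over the image of $\mathcal F$. Elements of $\mathcal F$ with independent constant terms are functionally independent, because a suitable Jacobian has a non-zero constant term. In the same way $\hat p_i$ and $\hat\pi_j$ are $N$ functionally independent commuting integrals. ∎

The next lemma is used in both directions of the theorem.

**Lemma 3.** *Suppose that fixing some of the $\xi_j$ defines an invariant submanifold $Y$. Suppose that on $Y$ the variables $x,p$ and a subset $\xi'$ of the other $\xi_j$ obey the equations of motion of a Hamiltonian $H'$ of the form (3). If $f\in\mathbb C[p,\xi']$ and $\hat f$ is algebraic for $H$, then $\hat f$ is algebraic for $H'$.*

*Proof.* The coefficients of $\hat f$ are polynomial in $\xi$, so $\hat f$ can be restricted to $Y$. The restriction is a formal integral on $Y$ with constant term $f$. So is the series belonging to $H'$, and the two agree by the uniqueness argument of Lemma 1.

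Take a non-trivial relation $\sum_jA_j\hat f^j=0$, where the $A_j$ are finite sums of exponentials with coefficients in $\mathbb C[p,\xi]$. Let $t$ be a coordinate outside $\xi'$, and let $t_0$ be its value on $Y$, or any number if it is not fixed. Divide by the highest power of $t-t_0$ common to all $A_j$ and set $t=t_0$. The relation stays non-trivial. Repeating this for each such $t$ gives a relation for $H'$. ∎

Finally, suppose an algebraic series has all its exponents in a subgroup $\Lambda\subset\mathfrak a^*$. Sorting a relation by cosets of $\Lambda$ shows that it also obeys a relation with exponents in $\Lambda$.

## 4 Integrable theories

### Types A and B

Let $\mathfrak G=\mathfrak K\oplus\mathfrak P$ be a Cartan decomposition, and consider geodesics on the corresponding Riemannian symmetric space, of dimension $N_3$ and rank $r$. Their Hamiltonian has the form (3), and the Noether charges are rational in the Borel gauge.

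The Noether charge map is $(g,X)\mapsto\mathrm{Ad}_gX$ with $X\in\mathfrak P$. At a regular $X$ its differential has image $\mathfrak P\oplus[\mathfrak P,X]$, of dimension $2N_3-r$. The geodesic flow therefore has a full set. This also takes care of decoupled scalars, which only add an independent geodesic motion.

Now let $\mathfrak G$ be graded as in type A. For type B take $\mathfrak G=\mathfrak{sl}(3,\mathbb F)$ with $\mathfrak G_1=\mathbb F^2$, for which $a^2=\frac13$. Write the coset representative as $L\ell'$, where $\ell'$ is generated by $\mathfrak n'=\bigoplus_{j<0}\mathfrak G_j$. The momentum conjugate to $\dot\ell'\ell'^{-1}$ is an element $J'\in\mathfrak n'^*=\bigoplus_{j>0}\mathfrak G_j$, and the geodesic Hamiltonian is

$$
\tfrac12p^2+\tfrac12\sum_{\alpha>0}e^{2\alpha}|J_\alpha|^2+\tfrac12|LJ'|^2 .
$$

The momentum $J'$ evolves by the coadjoint action of $\mathfrak n'$. Any value $J'=\mathbf Q\in\mathfrak G_1$ vanishes on $[\mathfrak n',\mathfrak n']$ and is therefore conserved.

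On this level set we obtain (2) with the opposite sign of the potential. The substitution $U\to U+i\pi/2$ is a Poisson automorphism of $\mathcal K$ that reverses this sign. By Lemmas 2(b) and 3, $H_{\mathbf Q}$ has a full set and is integrable. No genericity of $\mathbf Q$ was needed.

The same argument covers NUT charge in BMG theories, since the substitution turns their timelike reduction into the spacelike one. Fix only the momentum $n$ of the NUT potential, and keep the degree-one components $\mathbf Q$ of $J'$ as variables. Up to the normalisation of $n$, the reduced system is

$$
H=H_{\mathbf Q}+n^2e^{4U},\qquad \{\mathbf Q_I,\mathbf Q_J\}\propto n\,\mathbb C_{IJ}, \tag{5}
$$

with $\mathbb C_{IJ}$ the symplectic form. For $n\ne0$ the $\mathbf Q$ are not conserved, so the system has $N+n_V$ degrees of freedom. Lemmas 2(b) and 3 show that *it is integrable and has $2(N+n_V)-r$ independent rational integrals*. This settles the reduction left open in [6], with the proviso that the $\mathbf Q$ have to be retained.

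### Type C

The scalar manifold is the hyperbolic space $H^m$. Rescale $\tau$ so that $|2\bar\mu|=1$. Along any unit speed geodesic of $H^m$ the potential $V=-\frac12|L\mathbf Q|^2$ is a combination of $e^{t}$ and $e^{-t}$, because $R$ has only two weights. Its Hessian on $H^m$ is therefore $V$ times the metric.

Let $v$ be the velocity on $H^m$, let $\nabla$ be the covariant derivative there, and put $\sigma=2\dot U$. Then $H=\frac12a^2\sigma^2+\frac12v^2+V$, and

$$
\dot\sigma=-V/a^2,\qquad \dot V=\sigma V+v\cdot\nabla V,\qquad \nabla_\tau v=-\nabla V,\qquad \nabla_\tau\nabla V=\sigma\nabla V+Vv . \tag{6}
$$

For $a^2=1$ the vector $W=\sigma v+\nabla V$ is parallel, so $K=W^2$ is conserved. For $a^2=3$ define

$$
W=(v^2-9\sigma^2+3V)\,v-9\sigma\nabla V,\qquad \Gamma=v^2(\nabla V)^2-(v\cdot\nabla V)^2 .
$$

Equations (6) give

$$
\nabla_\tau W=(v\cdot\nabla V)\,v-v^2\nabla V,\qquad \dot\Gamma=2\sigma\Gamma .
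$$

Hence $W\cdot\nabla_\tau W=9\sigma\Gamma$, and we find the sextic integral

$$
\boxed{K=W^2-9\Gamma .} \tag{7}
$$

The Hessian condition also says that $V=-e^{2U}k\cdot X$, where $X$ lies on the hyperboloid in $\mathbb R^{1,m}$ and $k$ is a constant vector. Since $V\le0$, the vector $k$ is timelike, null or zero. If it is timelike, $H$ and $K$ are invariant under $SO(m)$, and we add the quadratic Casimirs of $SO(2)\subset\dots\subset SO(m)$. Otherwise we add the $m-1$ momenta of the horospherical translations that fix $k$.

This gives $m+1=N$ commuting polynomial integrals. They are independent: $\sigma$ and $v^2$ can be varied without changing the added integrals, and for $U\to-\infty$ the functions $H$ and $K$ become independent functions of $\sigma$ and $v^2$.

For $a^2=3$ and timelike $k$, the radial potential is a combination of $e^{2U}\cosh\rho$ and $\sinh^{-2}\rho$. This has the form of a partial Toda limit of the $G_2$ Calogero–Sutherland model (see [16] for such limits), which is what suggests a sextic integral.

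### Type D

There is one positive root $\alpha$, of multiplicity $d=8$, and $\chi,\pi\in\mathbb R^d$. In each summand of $R$ write the charge as $v_i+w_i$, with $v_i$ of lowest and $w_i$ of highest weight. Then $\ell$ maps it to $(v_i+\chi w_i)+w_i$. For $w_i\ne0$ the map $\chi\mapsto\chi w_i$ is a similarity onto the lowest weight space.

Hence (2) depends on the axions only through $|\pi|^2$ and $|\chi-c_i|^2$, for two constant vectors $c_i$ that we rotate into $\mathbb R^2$. The same formula with $d=4$ describes the type A theory with $\mathfrak G=\mathfrak{sl}(4,\mathbb H)$.

Let $\chi'',\pi''$ be the components orthogonal to $\mathbb R^2$. The recursion (4) gives $\hat\chi''$ and $\hat\pi''$ as linear combinations of $\chi''$ and $\pi''$. Their coefficients, and all the other series, depend on these two vectors only through their three scalar products, by formulas that do not involve $d$.

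For $d=4$ the two vectors are linearly independent and the three scalar products are algebraically independent. All these series are therefore algebraic over the field generated by the scalar products and the remaining variables. The same relations hold for $d=8$, so Lemma 2(b) applies.

This proves that 3 implies 1, together with the last statement of the theorem. That 1 implies 2 is trivial.

## 5 Toda molecule equations

Assume statement 2. We first show that *the $\hat p_i$ are algebraic for every $\mathbf Q$*.

A relation for $\hat p_i$ can be taken with exponents in the countable group generated by the roots and weights. Fix a finite set of exponents and a bound on all degrees. The existence of such a relation is then a linear algebra problem whose coefficients, by Lemma 1, are polynomial in $\mathbf Q$. It is solvable on an algebraic subset of $R$. By Lemma 2(a), countably many of these subsets cover a set that does not have measure zero, so one of them is all of $R$.

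We may now choose special charges and apply Lemma 3. The obstruction comes from molecules with two walls. It is the Cartan integer condition of [9,10], which we prove here in the form we need. We write $\mathbb N=\{0,1,2,\dots\}$.

**Lemma 4.** *Let $\lambda,\lambda'>0$ be linearly independent and $c_1c_2\ne0$. If the $\hat p_i$ are algebraic for $\frac12p^2+c_1e^{2\lambda}+c_2e^{2\lambda'}$, then $-2\lambda\cdot\lambda'/\lambda^2\in\mathbb N$.*

*Proof.* Write $\lambda'=\frac\kappa2\lambda+\eta$ with $\eta\perp\lambda$, and put

$$
y=\lambda\cdot p,\qquad z=\eta\cdot p,\qquad u=c_1e^{2\lambda},\qquad w=c_2e^{2\lambda'} .
$$

These variables form a closed system with energy $h=y^2/2\lambda^2+z^2/2\eta^2+u+w$. Eliminating $u$ in favour of $h$ gives

$$
\dot y=y^2-E+(2-\kappa)\lambda^2w,\qquad \dot z=-2\eta^2w,\qquad \dot w=(\kappa y+2z)\,w,
$$

where $E=2\lambda^2h-\lambda^2z^2/\eta^2$.

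The series $\hat z$ involves only $y,z,u,w$, so it is algebraic over $\mathbb C(y,z,u,w)$. It is not algebraic over $\mathbb C(h)$, as the constant terms show. Some coefficient $F$ of its minimal polynomial is therefore a rational integral that does not lie in $\mathbb C(h)$.

Consider the operators

$$
D_j=(y^2-E)\,\partial_y+j(\kappa y+2z),
$$

acting on rational functions of $y$ over $\mathbb C(h,z)$. For $j\neq0$ they preserve the order of a function at $y=\pm\sqrt E$. Indeed, they multiply a leading term $(y\mp\sqrt E)^m$ by $\pm(2m+j\kappa)\sqrt E+2jz$, which is non-zero because $h$ and $z$ are independent.

Expand $F$ in powers of $w$. Its lowest term $w^jF_j$ obeys $D_jF_j=0$, so $j=0$ and $F_0\in\mathbb C(h,z)$. If $F_0$ depended only on $h$, then $F-F_0$ would be a non-zero integral with $j>0$. Hence $\partial_zF_0\ne0$. The next order gives

$$
D_1F_1=2\eta^2\,\partial_zF_0 ,
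$$

whose right side is non-zero and independent of $y$.

By the property just noted, $F_1$ has no poles at $y=\pm\sqrt E$. It has none elsewhere, since $D_1$ would raise their order. So $F_1$ is a non-zero polynomial, of degree $m$ say, and the coefficient of $y^{m+1}$ gives $m+\kappa=0$. ∎

There are two ways to find such a molecule inside (2).

First, let $\mathbf Q$ be a vector of lowest weight $\beta$ in an irreducible summand of $R$. Then $\ell\mathbf Q=\mathbf Q$, and the axions enter only through $J$. A value of $J$ supported on one simple root $\alpha$ vanishes on $[\mathfrak n,\mathfrak n]$ and is conserved. This leaves the walls $\beta$ and $\alpha$, so

$$
\boxed{-2\,\alpha\cdot\beta/\beta^2\in\mathbb N .} \tag{8}
$$

Second, let $\mathbf Q=v+w$, with non-zero $v\in R_\mu$ and $w\in R_{\mu'}$, where $\mu\ne\mu'$. The flat $\chi=0$ is totally geodesic. The transverse derivatives of the potential along it are $-\langle Xe^x\mathbf Q,e^x\mathbf Q\rangle$, with $X$ a root vector. They all vanish if $w$ is orthogonal to $\mathfrak g_{\mu'-\mu}v$, where $\mathfrak g_{\mu'-\mu}=0$ if $\mu'-\mu$ is not a root. In that case $\chi=J=0$ is invariant and leaves the walls $\mu$ and $\mu'$. Thus

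$$
\boxed{w\perp\mathfrak g_{\mu'-\mu}\,v\quad\Longrightarrow\quad-2\,\mu\cdot\mu'/\mu^2\in\mathbb N .} \tag{9}
$$

Call two distinct weights an *acute pair* if $\mu\cdot\mu'>0$. For an acute pair, (9) implies

$$
\mathfrak g_{\mu'-\mu}\,v=R_{\mu'}\qquad\text{for every non-zero }v\in R_\mu . \tag{10}
$$

Suppose in addition that $|\mu|=|\mu'|$. By $\mathfrak{sl}_2$ theory, every non-zero element of $\mathfrak g_{\mu'-\mu}$ maps $R_\mu$ isomorphically onto $R_{\mu'}$. Together with (10), this gives a bilinear product without zero divisors between three spaces of equal dimension. Such products exist only in dimensions $1,2,4,8$ [17]. Hence

$$
\dim R_\mu=\dim\mathfrak g_{\mu'-\mu}\in\{1,2,4,8\}. \tag{11}
$$

None of this is affected by decoupled scalars. From now on we discard them, so that $\mathfrak g$ acts faithfully.

## 6 Root systems and real forms

### At most two weights

With one weight, $\mathfrak g=0$. This is Einstein–Maxwell theory, of type A with $\mathfrak G=\mathfrak{su}(1,n_V+1)$.

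With two weights, either $\mathfrak g=\mathbb R$, or $\Sigma=\{\pm2\bar\mu\}$ and $\mathfrak g=\mathfrak{so}(1,m)$ acts by spinors. In the first case (9) gives $2(a^2-1)/(a^2+1)\in\mathbb N$, so $a^2=1$ or $3$. In the second case (8) gives $4a^2/(1+a^2)\in\mathbb N$, so $a^2=\frac13$, $1$ or $3$.

For $a^2=\frac13$ the two weights are acute, and (11) leaves only $R=\mathbb F^2$ with $\mathbb F=\mathbb R,\mathbb C,\mathbb H,\mathbb O$. The half-spinor modules $\mathbb H^2$ of $\mathfrak{so}(1,5)$ and $\mathbb O^2$ of $\mathfrak{so}(1,9)$ are not self-dual, so they are not symplectic. We are left with types B and C.

### The extended Dynkin diagram

Assume from now on that there are at least three weights. Decompose $R$ into mutually orthogonal irreducible summands, and let $\beta_j$ be their distinct lowest weights.

By (8), (9) and $\mathfrak{sl}_2$ theory, all Cartan numbers between distinct members of the set formed by the $\beta_j$ and the simple roots are non-positive integers. These vectors are positive in our ordering and pairwise obtuse, hence linearly independent. They span $\mathfrak a^*$. They are therefore the base of a finite reduced root system $\Delta$.

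Let $s$ be the reflection in $U$. It fixes the simple roots and sends $\beta_j$ to minus the highest weight of the dual summand, which is again a root of $\Delta$. So $s$ is an automorphism of $\Delta$.

Every component of $\Delta$ contains some $\beta_j$. If $s$ preserves a component, then $U$ lies in its span and there is no other component. If $s$ moves a component, that component has rank one, because $s$ fixes a hyperplane. Then $\Delta=A_1\times A_1$ and there are only two weights. Hence $\Delta$ is irreducible.

If $s$ belongs to the Weyl group, the dominant vector $U$ is proportional to the highest long or the highest short root. Outer reflections exist only for $A_2$ and for $D_k$ with $k\ge3$. Indeed, for $A_k$ with $k\geq4$ and for $E_6$ the outer automorphisms are minus Weyl group elements, and none of the latter has a $(-1)$-eigenspace of codimension one.

The choices $A_2$, $B_2$ long and $G_2$ short give two weights. The remaining ones are as follows, in the standard notation for roots and fundamental weights.

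| row | $\Delta$, $U$ | $\Sigma$ | highest weights of $R$ |
|---|---|---|---|
| 1 | $A_{k+2}$, long | $A_k$, $k\ge1$, and a centre $\mathbb R$ | $\omega_1$ and $\omega_k$ |
| 2 | $C_{k+1}$, long | $C_k$, $k\ge2$ | $e_1$ |
| 3 | $B_{k+1}$, short | $B_k$ or $BC_k$, $k\ge1$ | $e_1$ |
| 4 | $D_{k+1}$, outer | $D_k$, $k\ge2$ | $e_1$ |
| 5 | $B_{k+2}$ or $D_{k+2}$, long | $A_1\times(B_k,\ BC_k\text{ or }D_k)$ | doublet $\otimes\,e_1$ |
| 6 | $C_{k+2}$, short | $A_1\times C_k$, $k\ge1$ | doublet $\otimes\,e_1$ |
| 7 | $F_4$, short | $B_3$ | spinor |
| 8 | $G_2,F_4,E_6,E_7,E_8$, long | $A_1,C_3,A_5,D_6,E_7$ | $3\omega_1,\ \omega_3,\ \omega_3$, half-spinor, $\omega_7$ |

A non-reduced $\Sigma$ can occur only in rows 3 and 5, since it requires an even label on the short simple root. In each row $\Delta$ fixes the normalisation of the metric.

Each $\beta_j$ has a neighbour $\alpha$ with $2\alpha\cdot\beta_j/\beta_j^2=-1$. Then $\beta_j$ and $\beta_j+\alpha$ form an acute pair, and by (10) only one summand has lowest weight $\beta_j$. So *$R$ is irreducible*, except in row 1, where it is the sum of an irreducible module and its dual.

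Apart from $G_2$ and row 3 with $k=1$, we can choose $\alpha$ joined to $\beta_j$ by a single bond. Then (11) gives

$$
d:=\dim R_{\beta_j}=\dim\mathfrak g_\alpha\in\{1,2,4,8\}.
$$

### Real forms

We use the standard tables of restricted roots, multiplicities, Satake diagrams and reality types [18,19]. An irreducible real module is determined by the highest weight of a constituent of its complexification. Every fundamental weight restricts to a non-zero dominant weight of $\Sigma$. So if the restricted highest weight is fundamental for $\Sigma$, the complex highest weight is fundamental too, and it can be read off from the Satake diagram.

**Rows 5 and 6, and row 4 with $k=2$.** An ideal $\mathfrak{so}(1,1+d)$ acts by spinors, and $R$ is isotypic for it. Self-duality excludes $d=4$ and $d=8$. Thus

$$
\mathfrak g=\mathfrak{sl}(2,\mathbb F)\oplus\mathfrak g'',\qquad R=\mathbb F^2\otimes_{\mathbb F}S,\qquad \mathbb F=\mathbb R\text{ or }\mathbb C,
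$$

and the extremal weight spaces of $S$ are $\mathbb F$-lines. The symplectic form is the real part of $\epsilon\otimes b$, with $b$ an invariant symmetric $\mathbb F$-bilinear form on $S$.

In rows 4 and 6, two opposite weight lines of $S$ form an $\mathfrak{sl}_2$ doublet on which $b$ is non-degenerate. This is impossible for a symmetric form.

In row 5, (10) shows that $\mathfrak g''\subset\mathfrak{so}(S,b)$ contains the entire eigenspaces of $\mathfrak{so}(S,b)$ with weights $\pm e_i\pm e_j$ and $\pm e_i$. These generate $\mathfrak{so}(S,b)$. We obtain type A with $\mathfrak G=\mathfrak{so}(p+2,q+2)$ or $\mathfrak{so}(m+4,\mathbb C)$.

In the remaining cases $[\mathfrak g,\mathfrak g]$ is simple.

**Row 1.** Each summand has dimension $(k+1)d$. This excludes $\mathfrak e_{6(-26)}$, which has no irreducible module of dimension 24. The algebras $\mathfrak{sl}(k+1,\mathbb F)$ acting on $\mathbb F^{k+1}$, with $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, give type A with $\mathfrak G=\mathfrak{sl}(k+3,\mathbb F)$. The only other possibility is $\mathfrak{so}(1,9)$, which gives type D.

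**Row 2.** Here $\dim R=2kd$. This excludes $\mathfrak e_{7(-25)}$, since $48<56$. The defining modules of $\mathfrak{sp}(2k,\mathbb R)$, $\mathfrak{sp}(2k,\mathbb C)$, $\mathfrak{su}(k,k)$, $\mathfrak{so}^*(4k)$ and $\mathfrak{sp}(k,k)$ give type A, with $\mathfrak G$ obtained by $k\to k+1$. The algebras $\mathfrak{so}(2,2+d)$ with $d=1,2,4$ are already in this list. For $d=8$ we get the $\mathbf{32}$ of $\mathfrak{so}(2,10)$, with $\mathfrak G=\mathfrak e_{7(-25)}$.

**Row 3 with $\Sigma=B_k$, $k\ge2$, and row 4 with $k\ge3$.** The algebra $\mathfrak{sp}(2,2)$ has $d=3$, and no weight of $\mathfrak{sl}(4,\mathbb H)$ that is dominant restricts to $\omega_2$. This leaves the vector modules of $\mathfrak{so}(p,q)$ and $\mathfrak{so}(m,\mathbb C)$. They carry no invariant symplectic form.

**Row 3 with $\Sigma=B_1$.** Now $\mathfrak g=\mathfrak{so}(1,m)$, and $R$ is an irreducible module of antisymmetric tensors. Its complexification is either irreducible and orthogonal, or irreducible and not self-dual, or the sum of two inequivalent orthogonal modules. It is never symplectic.

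**Row 3 with $\Sigma=BC_k$.** The algebra $\mathfrak e_{6(-14)}$ has $d=6$, and no fundamental weight of $\mathfrak f_{4(-20)}$ restricts to $e_1$. The defining modules of $\mathfrak{su}(k,k+l)$, $\mathfrak{so}^*(4k+2)$ and $\mathfrak{sp}(k,k+l)$ give type A, again with $k\to k+1$.

The only other candidates are the modules $\Lambda^j\mathbb C^{1,m}$ of $\mathfrak{su}(1,m)$ with $2\le j\le(m+1)/2$. Applying (10) to the weights $U+e_1$ and $U$ gives

$$
\dim R_U=\delta\left[\binom{m-1}{j}+\binom{m-1}{j-2}\right]\le2(m-1),
$$

where $\delta=1$ for a module of real type and $\delta=2$ otherwise. Real type requires $2j=m+1$. For $j=2$ the inequality forces $m=3$. This is the defining module of $\mathfrak{so}^*(6)$, with $\mathfrak G=\mathfrak{so}^*(10)$. For $j\ge3$ both binomials are at least $m-1$, and both equal it only for $(m,j)=(5,3)$. This is the $\mathbf{20}$ of $\mathfrak{su}(1,5)$, with $\mathfrak G=\mathfrak e_{6(-14)}$.

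**Row 7.** Here $R$ is an irreducible spinor module of $\mathfrak{so}(3,3+d)$ or $\mathfrak{so}(7,\mathbb C)$. For $\mathfrak{so}(3,7)$ and $\mathfrak{so}(3,11)$ it is not self-dual. In the other three cases its complexification is a sum of inequivalent orthogonal modules. None is symplectic.

**Row 8.** For $E_6$, $E_7$ and $E_8$ the algebra $\mathfrak g$ is split or complex. The only other candidate is $\mathfrak{sl}(6,\mathbb H)$, which has no dominant weight restricting to $\omega_3$. We obtain type A with $\mathfrak G$ split or complex.

For $F_4$, the number $d$ is the multiplicity of the long roots of $C_3$, which excludes $\mathfrak{sp}(3,3)$. The algebras $\mathfrak{sp}(6,\mathbb R)$, $\mathfrak{su}(3,3)$, $\mathfrak{so}^*(12)$ and $\mathfrak e_{7(-25)}$ have $d=1$. Their highest weight then vanishes on the compact part of the Cartan subalgebra, so $R$ is unique. They give $\mathfrak G=\mathfrak f_{4(4)}$, $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$ and $\mathfrak e_{8(-24)}$. The algebra $\mathfrak{sp}(6,\mathbb C)$ gives $\mathfrak f_4(\mathbb C)$.

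For $G_2$, the weights are $U\pm\frac12\alpha$ and $U\pm\frac32\alpha$, and neighbouring weights are acute. Applying (11) to the inner pair gives $\mathfrak g=\mathfrak{so}(1,1+d)$ with $d\in\{1,2,4,8\}$, and (10) then gives $\dim R\le4d$. For $d=4$ and $d=8$, the smallest modules with restricted highest weight $\frac32\alpha$ have complex dimensions 20 and 144, which is too large. For $d=1,2$ the bound leaves $R=S^3\mathbb F^2$, so that $\mathfrak G=\mathfrak g_{2(2)}$ or $\mathfrak g_2(\mathbb C)$.

Every surviving theory is of type A or D. Hence 2 implies 3, and the theorem is proved. ∎

### An example

Consider axion–dilaton gravity with $SL(2,\mathbb R)$ duality, arbitrary coupling $a\neq0$ and $n_V$ vectors, so that $R=\mathbb R^2\otimes\mathbb R^{n_V}$. Its three-dimensional target space is symmetric only for $a^2=1$. For $n_V=1$, dyonic black holes are known for every $a$ by duality rotation [20]. For the full system of radial equations the theorem gives

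$$
\text{integrable}\iff
\begin{cases}
a^2\in\{\tfrac13,1,3\}, & n_V=1,\\
a^2\in\{1,3\}, & n_V\ge2 .
\end{cases}
$$

For one vector, the walls in (8) form the Toda molecules $A_2$, $B_2$ and $G_2$ respectively. With two vectors one can place the charges in opposite weight spaces of different doublets. For $a^2=\frac13$ the resulting walls meet at $60^\circ$ and violate (9). For $a^2=3$ they meet at $120^\circ$, and integrability survives for all charges because of (7).

## 7 Discussion

For a symmetric scalar manifold, integrability of the black hole equations is decided by conditions (8) and (9). Each of them involves a charge with at most two weight components. In the main family they reconstruct a real simple Lie algebra $\mathfrak G$, whose geodesic motion then explains the integrability. This algebra need not be a symmetry of the three-dimensional theory. When $\dim\mathfrak G_2>1$ its symmetric space has several NUT-like directions, and gravity supplies only one.

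The negative part of the theorem excludes algebraic integrals, and with them rational and polynomial ones, for all charges outside a countable union of proper algebraic subsets. It does not exclude transcendental integrals or integrable special charges, such as those of [11]. In the positive part, the $2N-r$ integrals of types A, B and D are rational, but the commuting set that we construct is in general only algebraic.

With NUT charge we have proved integrability for the BMG theories. We have not determined which of the other theories in the list remain integrable in that case.
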